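\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\np}{\ensuremath{\mathrm{NP}}}
\newcommand{\sharpp}{\ensuremath{\mathrm{\#P}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PF}{\textsc{Perfect-Factorization}}
\DeclareMathOperator{\pf}{pf}

\title{The Complexity of Perfect One-Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A one-factorization of a graph is perfect if every two of its factors
form a Hamiltonian cycle. We show that deciding if a graph has a
perfect one-factorization is \np-complete, and that counting such
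factorizations is \sharpp-complete. Both results hold for bipartite
cubic graphs and for planar cubic graphs, even though no simple cubic
graph that is both planar and bipartite has a perfect
one-factorization. In particular, recognizing Kotzig graphs is
\np-complete. By duality, it is also \np-complete to decide if a
maximal planar graph has an acyclic $4$-coloring.
\end{abstract}

\section{Introduction}

A one-factorization of a regular graph is a partition of its edges into
perfect matchings. The union of two of these matchings is a collection
of even cycles, and the factorization is \emph{perfect} if each such
union is a single cycle. The notion goes back to \citet{kot64}, whose
conjecture that every complete graph of even order has a perfect
one-factorization has led to a large literature (see the survey of
\citet{ros19}).

The first nontrivial degree is three. Cubic graphs with a perfect
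one-factorization are known as \emph{strongly Hamiltonian graphs} or
\emph{Kotzig graphs}. They matter, for example, in the study of cycle
double covers, where spanning subdivisions of Kotzig graphs are used to
construct the covers \citep{hag-mar06}. Kotzig gave necessary
conditions for a graph to be in this class (e.g., the order of a
bipartite Kotzig graph is $2$ modulo $4$), as well as operations that
build larger Kotzig graphs from smaller ones. Such results do not give
an efficient test and, to the best of our knowledge, the complexity of
deciding if a graph has a perfect one-factorization has not been
determined, for cubic graphs or in general.

Several neighboring problems are known to be \np-complete. These
include $3$-edge-coloring cubic graphs \citep{hol81}, finding one
Hamiltonian cycle in a planar cubic graph \citep{gar-joh-tar76}, and
splitting a $4$-regular graph into two Hamiltonian cycles
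\citep{per84}. The closest result is that of \citet{alo-zak02}, who
showed that it is \np-complete to decide if a graph has a
$3$-edge-coloring without two-colored cycles. Their gadgets exploit the
fact that short two-colored cycles are forbidden, and so do ours.
However, a graph with such a coloring must have vertices of degree less
than three, where the two-colored paths end. In our problem all these
paths have to close up into exactly three cycles, and they have to do
so for a coloring that the reduction does not know.

We obtain three groups of results. First, we show that recognizing
Kotzig graphs is \np-complete, even among bipartite graphs. Given a
connected graph $G$, we build a cubic graph whose number of perfect
one-factorizations is exactly one third of the number of proper
$3$-colorings of $G$. To control the two-colored cycles, we use two
gadgets that put the same constraint on the colors, but only one of
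which merges cycles, and we place the merging gadgets along a spanning
tree of $G$. Since the correspondence is exact and has linear size, it
also gives hardness of counting and an exponential lower bound under
the Exponential Time Hypothesis (ETH).

Second, we prove the same for planar cubic graphs. The two restrictions
cannot be combined, because on planar bipartite graphs the problem is
trivial.

Third, we consider acyclic vertex colorings, introduced by
\citet{gru73}. Five colors suffice for every planar graph
\citep{bor79}, whereas deciding if four suffice is \np-complete, even
for planar bipartite graphs \citep{och05}. Acyclically $4$-colorable
\emph{maximal} planar graphs are much more constrained, as every two
color classes have to induce a tree; their structure was studied by
\citet{zhu-li-sha-xu16}. We show that recognizing them is \np-complete
as well.

\section{Preliminaries}

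Our graphs are finite and have no loops. They may have parallel edges,
unless we call them \emph{simple}. For a graph $G$, we write $P(G,3)$
for the number of functions $x \colon V(G) \to \Z_3$ such that
$x_u \neq x_v$ for each edge $uv$.

\subsection{Perfect Colorings}

By a \emph{coloring} of a cubic graph $H$ we always mean an assignment
of colors from $\Z_3$ to its edges such that the three edges at each
vertex have distinct colors. For two distinct colors $a$ and $b$, the
edges with these colors form disjoint cycles that cover all the
vertices. We call them \emph{$ab$-cycles} (two parallel edges count as
a cycle).

\begin{definition}
A coloring of a cubic graph is \emph{perfect} if for every two distinct
colors $a$ and $b$ there is exactly one $ab$-cycle.
\end{definition}

We write $\pf(H)$ for the number of perfect one-factorizations of $H$,
viewed as unordered partitions of the edges. A cubic graph $H$ thus has
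$6\pf(H)$ perfect colorings. In the \PF{} problem we are given a simple
regular graph $H$ and we ask if $\pf(H) > 0$. This problem is in \np,
and the function $\pf$ is in \sharpp. Hardness for \sharpp{} is meant
with respect to polynomial-time Turing reductions.

A \emph{block} is a cubic graph with exactly one one-factorization. We
refer to the three matchings in this factorization as the
\emph{classes} of the block. Every coloring of a block is perfect: if
there were two $ab$-cycles, then exchanging $a$ and $b$ on one of them
would give a second one-factorization.

\begin{example}\label{ex:blocks}
The \emph{theta graph}, which consists of two vertices and three
parallel edges, is a block, and so is $K_4$. To \emph{truncate} a
vertex is to replace it with a triangle whose corners take over its
three edges. In every coloring of the new graph, each side of the
triangle has the color of the edge that leaves the opposite corner.
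Hence truncation gives a bijection between colorings, and it turns a
block into a block.
\end{example}

\subsection{Vertex Colorings}\label{sec:facts}

We rely on the following known results about simple graphs $G$ with $n$
vertices and $m$ edges.
\begin{enumerate}
\item Deciding if $P(G,3) > 0$ is \np-complete, even if $G$ is planar
  \citep{gar-joh-sto76}.
\item Computing $P(G,3)$ is \sharpp-hard, even if $G$ is planar
  \citep{ver05}.
\item Under ETH, one cannot decide if $P(G,3) > 0$ in time
  $2^{o(n+m)}$ \citep{imp-pat-zan01}, and for planar $G$ one cannot do
  so in time $2^{o(\sqrt{n})}$ \citep[see][Chapter~14]{cyg15}.
\end{enumerate}
As $P(G,3)$ is multiplicative over connected components, all three
results hold for connected graphs with at least two vertices. (For the
first one, we can connect the components by bridges.)

\section{Bipartite Graphs}\label{sec:bipartite}

Every bipartite cubic graph has a one-factorization, and one can be
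found in polynomial time. Asking for a perfect one makes the problem
hard.

\begin{theorem}\label{thm:bipartite}
\PF{} is \np-complete, and computing $\pf$ is \sharpp-complete, even
for simple bipartite cubic graphs. Under ETH, there is no algorithm
that solves \PF{} for such graphs with $N$ vertices in time $2^{o(N)}$.
\end{theorem}

\subsection{Preparing for the Proof of Theorem~\ref{thm:bipartite}}

All our gadgets are made from one small graph. A \emph{domino} has
vertices $t_1,t_2,t_3,d_1,d_2,d_3$, two \emph{rails} $t_1t_2t_3$ and
$d_1d_2d_3$, and three \emph{rungs} $t_1d_1$, $t_2d_2$, and $t_3d_3$.
When a domino is an induced subgraph of a cubic graph, each of its
corners $t_1,d_1,t_3,d_3$ has one edge that leaves it; we call these
four edges \emph{outer}. A coloring is \emph{standard} on the domino if
it looks as on the left of Figure~\ref{fig:gadgets}, for some distinct
colors $a$, $b$, and $c$. That is, the rungs have color $c$; the edges
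$d_1d_2$ and $t_2t_3$ and the outer edges at $t_1$ and $d_3$ have color
$a$; and the remaining two rail edges and two outer edges have color
$b$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[thick,
  v/.style={circle,draw,fill=white,inner sep=1pt,font=\scriptsize},
  s/.style={circle,fill,inner sep=1.3pt},
  l/.style={font=\small}]
 \begin{scope}
  \foreach \i in {1,2,3}{
    \node[v] (t\i) at (1.2*\i,1.3) {$t_\i$};
    \node[v] (d\i) at (1.2*\i,0) {$d_\i$};
    \draw (t\i) -- node[l,right] {$c$} (d\i);}
  \node[l] (p) at (0,1.3) {$p$};   \node[l] (q) at (0,0) {$q$};
  \node[l] (qq) at (4.8,1.3) {$q'$}; \node[l] (pp) at (4.8,0) {$p'$};
  \draw (p) -- node[l,above] {$a$} (t1) -- node[l,above] {$b$} (t2)
            -- node[l,above] {$a$} (t3) -- node[l,above] {$b$} (qq);
  \draw (q) -- node[l,below] {$b$} (d1) -- node[l,below] {$a$} (d2)
            -- node[l,below] {$b$} (d3) -- node[l,below] {$a$} (pp);
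 \end{scope}
 \begin{scope}[xshift=6.3cm]
  \draw (0,1.3) node[l,left] {$p$} -- (3.5,1.3) node[l,right] {$p'$};
  \draw (0,0) node[l,left] {$q$} -- (3.5,0) node[l,right] {$q'$};
  \foreach \x in {0.4,0.9,1.4,2.1,2.6,3.1}
    \draw (\x,0) node[s] {} -- (\x,1.3) node[s] {};
 \end{scope}
 \begin{scope}[xshift=11.4cm]
  \draw (0,1.3) node[l,left] {$p$} -- (3.5,1.3) node[l,right] {$p'$};
  \draw (0,0) node[l,left] {$q$} -- (3.5,0) node[l,right] {$q'$};
  \foreach \x in {0.4,0.9,1.4,2.1,3.1}
    \draw (\x,0) node[s] {} -- (\x,1.3) node[s] {};
  \draw (2.1,0.65) node[s] {} -- (3.1,0.65) node[s] {};
 \end{scope}
\end{tikzpicture}
\caption{Three ways to replace two edges $pp'$ and $qq'$: a crossing,
shown with its standard coloring (left), a test (middle), and a join
(right).}
\label{fig:gadgets}
\end{figure}

\begin{lemma}\label{lem:domino}
Let $H$ be a cubic graph with an induced domino. Every perfect coloring
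of $H$ is standard on this domino.
\end{lemma}
\begin{proof}
The graph $H$ has vertices outside the domino, so no two-colored cycle
lies within the domino. Suppose that the outer edges at $t_1$ and $d_1$
have the same color $a$. Let $b$ be the color of $t_1d_1$ and let $c$
be the third color. Then $t_1t_2$ and $d_1d_2$ have color $c$. The rung
$t_2d_2$ cannot have color $b$, as this would give a two-colored
$4$-cycle, so it has color $a$. Thus $t_2t_3$ and $d_2d_3$ have color
$b$ and, for the same reason, $t_3d_3$ has color $c$. But then
$t_1t_2t_3d_3d_2d_1$ is a $bc$-cycle, a contradiction.

Hence the outer edges at $t_1$ and $d_1$ have distinct colors, $a$ and
$b$ respectively. This forces color $c$ on $t_1d_1$, color $b$ on
$t_1t_2$, and color $a$ on $d_1d_2$. Repeating this step at the other
two rungs gives the standard coloring.
\end{proof}

Let $pp'$ and $qq'$ be two distinct edges of a cubic graph, each with a
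chosen order of its ends. To \emph{cross} $(p,p')$ with $(q,q')$, we
delete these edges and add a new domino together with the edges
\[
  pt_1, \qquad d_3p', \qquad qd_1, \qquad t_3q'.
\]
The first two are the \emph{pieces} of $pp'$, and the last two are the
pieces of $qq'$. The resulting graph is cubic.

\begin{lemma}\label{lem:crossing}
Let $H'$ be obtained from $H$ by crossing $(p,p')$ with $(q,q')$.
Giving each piece the color of its edge defines a bijection between the
colorings of $H$ in which $pp'$ and $qq'$ have distinct colors and the
colorings of $H'$ that are standard on the new domino. Further, if
$pp'$ has color $a$, $qq'$ has color $b$, and $c$ is the third color,
then the two-colored cycles change as follows:
\begin{enumerate}
\item In the $ac$-cycles, the edge $pp'$ is replaced with a path from
  $p$ to $p'$. In the $bc$-cycles, the edge $qq'$ is replaced with a
  path from $q$ to $q'$.
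\item In the $ab$-cycles, the edges $pp'$ and $qq'$ are replaced with a
  path from $p$ to $q'$ and a path from $q$ to $p'$.
\end{enumerate}
\end{lemma}
\begin{proof}
A standard coloring of the domino is determined by the ordered pair
$(a,b)$ of distinct colors, and it gives color $a$ to both pieces of
$pp'$ and color $b$ to both pieces of $qq'$. This yields the bijection.
The paths in the first item are $p\,t_1d_1d_2t_2t_3d_3\,p'$ and
$q\,d_1t_1t_2d_2d_3t_3\,q'$, and those in the second one are
$p\,t_1t_2t_3\,q'$ and $q\,d_1d_2d_3\,p'$. For each pair of colors the
listed paths cover all six new vertices, so no other cycles appear.
\end{proof}

We also use two operations that consist of two crossings each (see
Figure~\ref{fig:gadgets}). Both start by crossing $(p,p')$ with
$(q,q')$; let $t_3$ and $d_3$ refer to the domino added in this step.
\begin{enumerate}
\item In a \emph{test}, we next cross $(t_3,q')$ with $(d_3,p')$.
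\item In a \emph{join}, we next cross $(t_3,q')$ with $(p',d_3)$.
\end{enumerate}
The second crossing involves a piece of $qq'$ and a piece of $pp'$, so
it puts no further constraint on the colors. Suppose that $pp'$ and
$qq'$ have distinct colors $a$ and $b$. By Lemma~\ref{lem:crossing},
each of our three operations only lengthens one $ac$-cycle and one
$bc$-cycle, whereas in the $ab$-cycles it replaces $pp'$ and $qq'$ with
two paths that have the following ends:
\begin{equation}\label{eq:ends}
  \text{crossing: } \{p,q'\},\{q,p'\}; \qquad
  \text{test: } \{p,p'\},\{q,q'\}; \qquad
  \text{join: } \{p,q\},\{p',q'\}.
\end{equation}
In particular, a test never changes the number of cycles of any kind.
If $pp'$ and $qq'$ lie on two different $ab$-cycles, then a crossing or
a join merges these two cycles into one.

We are now ready to describe the construction that we use for both
bipartite and planar graphs. Let $G$ be a connected simple graph with
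at least two vertices, and let $T$ be a spanning tree of $G$. For each
vertex $v$ of $G$ we take a block $B_v$, with classes $M_v^0$, $M_v^1$,
and $M_v^2$, and we start from the disjoint union of these blocks. We
say that the edges in $M_v^i$ have \emph{label} $(v,i)$. Pieces inherit
the label of their edge, and rails and rungs have no labels. We proceed
in two stages:
\begin{enumerate}
\item For each edge $uv$ of $T$ and each $i \in \Z_3$, we apply a
  crossing or a join to some edge with label $(u,i)$ and some edge with
  label $(v,i)$.
\item For each edge $uv$ of $G$ that is not in $T$, we apply a test to
  some edge with label $(u,0)$ and some edge with label $(v,0)$.
\end{enumerate}
The operations are applied one after another. We call each cubic graph
that can be obtained in this way an \emph{encoding} of $G$.

\begin{lemma}\label{lem:encoding}
If $H$ is an encoding of $G$, then $\pf(H) = P(G,3)/3$.
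\end{lemma}
\begin{proof}
Let us call a coloring of $H$ \emph{standard} if it is standard on each
of the dominoes that we added. Rails and rungs are never deleted, so
these dominoes are induced subgraphs of $H$. By
Lemma~\ref{lem:domino}, every perfect coloring is standard. We first
count the standard colorings, and then we show that all of them are
perfect.

A coloring of the block $B_v$ is a bijection between its classes and
the colors. Every permutation of $\Z_3$ is affine, so there are unique
$x_v \in \Z_3$ and $s_v \in \{1,-1\}$ such that $M_v^i$ has color
$x_v + s_v i$ for each $i$. By repeated use of
Lemma~\ref{lem:crossing}, the standard colorings of $H$ correspond
one-to-one to those choices of the values $x_v$ and $s_v$ for which
\begin{align}
  x_u + s_u i &\neq x_v + s_v i
    && \text{for all } uv \in E(T) \text{ and } i \in \Z_3,
    \label{eq:tree}\\
  x_u &\neq x_v
    && \text{for all } uv \in E(G) \setminus E(T). \label{eq:nontree}
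\end{align}
If $s_u \neq s_v$, then the equation $(s_u - s_v)i = x_v - x_u$ has a
solution in $\Z_3$. So condition~\eqref{eq:tree} holds for an edge $uv$
exactly if $s_u = s_v$ and $x_u \neq x_v$. As $T$ is connected,
conditions~\eqref{eq:tree} and~\eqref{eq:nontree} say that all the
values $s_v$ are equal to a common sign $s$, and that $x$ is a proper
$3$-coloring of $G$. Hence there are $2P(G,3)$ standard colorings.

Now fix a standard coloring and two distinct colors $a$ and $b$. The
coloring induces a coloring of each intermediate graph, so we can
follow the $ab$-cycles through the construction. For an edge $uv$ of
$T$, the three operations from the first stage act on edges with colors
\[
  \{x_u + si,\; x_v + si\}, \qquad i \in \Z_3.
\]
These are the three translates of a two-element subset of $\Z_3$, that
is, all three pairs of colors. So exactly one of the three operations
acts on colors $\{a,b\}$. We say that $uv$ becomes \emph{active} when
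this operation is applied.

We claim that throughout the first stage the $ab$-cycles correspond
one-to-one to the components of the spanning forest formed by the
active edges, and that every edge with color $a$ or $b$ and with a
label $(v,i)$ lies on the cycle of the component of $v$. This holds at
the start, because each block has a single $ab$-cycle. An operation
that acts on a pair of colors other than $\{a,b\}$ replaces one edge of
an $ab$-cycle with a path that contains all the pieces of this edge, so
it preserves the claim. Consider the operation that activates an edge
$uv$. Since $T$ is a tree, $u$ and $v$ are in different components
before this operation, so it acts on two different $ab$-cycles.
By~\eqref{eq:ends}, it merges them into one cycle, which contains all
the new pieces. This proves the claim.

At the end of the first stage all the edges of $T$ are active, so there
is a single $ab$-cycle. The tests in the second stage do not change
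this. Thus every standard coloring is perfect, and
$6\pf(H) = 2P(G,3)$.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:bipartite}}

Let $G$ be a connected simple graph with $n \geq 2$ vertices and $m$
edges. We form an encoding $H$ of $G$ in which every block is a theta
graph and every operation in the first stage is a crossing.

The union of the blocks is bipartite, and we keep the graph bipartite
as follows. Whenever we apply an operation to edges $pp'$ and $qq'$, we
order their ends so that $p$ and $q$ are on different sides of the
bipartition. Say that $p$ and $q'$ are black, while $q$ and $p'$ are
white. We extend the bipartition to the new domino by making
$t_1,d_2,t_3$ white and $d_1,t_2,d_3$ black; each of the edges $pt_1$,
$d_3p'$, $qd_1$, and $t_3q'$ then has one end on each side. In the
second crossing of a test the first ends are $t_3$ and $d_3$. These are
on different sides, so the same argument applies.

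Next we check that $H$ is simple. A vertex of a domino has at most one
edge that leaves this domino, so it is not incident to parallel edges.
Each vertex of $G$ is incident to an edge of $T$, so each edge of each
theta graph is deleted in the first stage. Hence every edge of $H$ has
an end in some domino, and there are no parallel edges.

The graph $H$ can be computed in polynomial time, and it has
\[
  2n + 18(n-1) + 12(m-n+1) = 8n + 12m - 6
\]
vertices. By Lemma~\ref{lem:encoding}, we have $\pf(H) = P(G,3)/3$. The
three claims of the theorem follow from the three results listed in
Section~\ref{sec:facts}. \qed

\section{Planar Graphs}\label{sec:planar}

The reduction from the previous section cannot be made planar, for a
simple reason. \citet{bel-haa14} showed that any two colorings of a
$2$-connected planar bipartite cubic graph can be transformed into each
other by repeatedly exchanging the two colors on a two-colored cycle.
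Applied to a perfect coloring, such an exchange merely renames the
colors, so if one coloring of such a graph is perfect, then all of them
are. The faces of the graph can be properly colored with three colors,
and giving each edge the color that is absent from its two faces yields
a coloring whose two-colored cycles are the face boundaries. This
coloring is perfect only if there are three faces, i.e., only for the
theta graph. As Kotzig graphs are $2$-connected, we recover the known
fact that no simple planar bipartite graph is a Kotzig graph.

Planarity alone, however, does not make the problem easier. We use
joins in place of crossings, and larger blocks.

\begin{theorem}\label{thm:planar}
\PF{} is \np-complete, and computing $\pf$ is \sharpp-complete, even
for simple planar cubic graphs. Under ETH, there is no algorithm that
solves \PF{} for such graphs with $N$ vertices in time
$2^{o(\sqrt{N})}$.
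\end{theorem}
\begin{proof}
Let $G$ be a connected simple plane graph with $n \geq 2$ vertices, and
let $T$ be a spanning tree of $G$. By Lemma~\ref{lem:encoding} and
Section~\ref{sec:facts}, it suffices to compute in polynomial time a
simple planar encoding of $G$ with $O(n)$ vertices.

To form the block $B_v$, we start with a plane $K_4$ and proceed in
rounds. In each round we truncate all the vertices on the outer face,
which doubles the length of this face. We stop as soon as the length is
at least $12\deg_G(v)$. By Example~\ref{ex:blocks}, the result is a
block; it is simple and has $O(\deg_G(v))$ vertices. Along its outer
face, the edges added in the last round alternate with older ones, and
each new edge together with its two neighbors on the face represents
all three classes. Thus every four consecutive edges of the outer face
include an edge from each class.

We draw each block $B_v$ inside a small disk around $v$. We replace
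each edge of $T$ with three parallel curves, one for each
$i \in \Z_3$, and each other edge of $G$ with a single curve, for which
we let $i = 0$. At most $3\deg_G(v)$ curves reach the disk around $v$.
We assign to them disjoint runs of four consecutive edges on the outer
face of $B_v$, in the cyclic order in which they arrive. Then we extend
each curve to an interior point of an edge that belongs both to its run
and to the class $M_v^i$. As the cyclic order is preserved, the curves
can be kept disjoint. Each edge of a block is met by at most one curve.

Consider one of the curves and a thin rectangle around it, whose top
side is a segment of one of the two edges that it connects and whose
bottom side is a segment of the other one. We name these edges $pp'$
and $qq'$ so that they continue towards $p$ and $q$ from the left
corners of the rectangle. We apply a join to $(p,p')$ and $(q,q')$ if
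the curve comes from an edge of $T$, and a test otherwise, doing all
the joins first. As Figure~\ref{fig:gadgets} shows, both gadgets can be
drawn within the rectangle, with the edges to $p$, $p'$, $q'$, and $q$
leaving through its top left, top right, bottom right, and bottom left
corner, respectively. The rectangles are disjoint, so the resulting
encoding is planar.

The encoding is simple, because the blocks are simple and crossings do
not create parallel edges. It has $O(|E(G)|) = O(n)$ vertices, and the
choices above depend only on the cyclic orders of the edges around the
vertices of $G$, so it can be computed in polynomial time.
\end{proof}

The graphs in this proof contain many triangles. These are not
essential, and neither are any other small cuts. We call a cubic graph
\emph{irreducible} if it is $3$-edge-connected and each of its cuts of
size three has a single vertex on one side.

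\begin{proposition}\label{prop:irreducible}
Under polynomial-time Turing reductions, \PF{} is \np-hard and
computing $\pf$ is \sharpp-hard, both for irreducible bipartite cubic
graphs and for irreducible planar cubic graphs.
\end{proposition}
\begin{proof}
We use the usual decomposition along small cuts. Let $H$ be a simple
cubic graph and let $S$ be a set of its vertices. In every coloring,
the number of edges of each color that leave $S$ has the parity of
$|S|$. So if a cut has at most two edges, then some two colors are
absent from it and the coloring is not perfect. Hence $\pf(H) = 0$
unless $H$ is $3$-edge-connected.

Suppose that $H$ is $3$-edge-connected but not irreducible, and take a
cut of size three with more than one vertex on each side. Let $H_1$ and
$H_2$ be the graphs obtained by contracting one side or the other. They
are cubic and $3$-edge-connected, and have at least four vertices each,
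so they are simple. In every coloring of $H$ the edges of the cut have
distinct colors. Thus the one-factorizations of $H$ correspond to pairs
of one-factorizations of $H_1$ and $H_2$, and the number of $ab$-cycles
in $H$ is one less than their total number in $H_1$ and $H_2$. It
follows that $\pf(H) = \pf(H_1)\pf(H_2)$.

Both sides of the cut are connected, so if $H$ is planar, then so are
$H_1$ and $H_2$. If $H$ is bipartite, then on each side of the cut the
numbers of black and white ends of the cut edges differ by a multiple
of three. So these three ends have the same color, and $H_1$ and $H_2$
are bipartite. Since $|V(H_1)| + |V(H_2)| = |V(H)| + 2$, repeating this
step expresses $\pf(H)$ as a product of fewer than $|V(H)|$ values of
$\pf$ on irreducible graphs. The claim follows from
Theorems~\ref{thm:bipartite} and~\ref{thm:planar}.
\end{proof}

\section{Acyclic Colorings of Triangulations}

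A proper vertex coloring is \emph{acyclic} if every two color classes
induce a forest. Tait's classic correspondence between $4$-colorings of
a triangulation and $3$-edge-colorings of its dual lets us restate
Theorem~\ref{thm:planar} in these terms.

\begin{corollary}\label{cor:acyclic}
It is \np-complete to decide if a maximal planar graph has an acyclic
$4$-coloring.
\end{corollary}
\begin{proof}
Membership in \np{} is clear. Let $H$ be a simple planar cubic graph.
If $H$ is not $3$-edge-connected, then $\pf(H) = 0$, as shown above,
and we output the octahedron, which has no acyclic $4$-coloring
\citep{gru73}. Otherwise we output the dual graph $H^*$, which is then
simple and maximal planar.

Let the vertex colors be the elements of $\Z_2^2$, and let us identify
the three edge colors with its nonzero elements. Given a proper
$4$-coloring of $H^*$, we give each edge of $H$ the sum of the colors
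of its two faces. By Tait's correspondence, this is a coloring of $H$,
and every coloring of $H$ arises in this way. For a nonzero $c$, the
edges of $H^*$ that are dual to the edges of color $c$ form the
disjoint union of two subgraphs, each induced by two color classes
whose colors sum to $c$. As $c$ varies, we obtain all six pairs of
color classes.

A set of edges of $H^*$ is a forest if and only if deleting their duals
leaves $H$ connected. So the $4$-coloring is acyclic if and only if
deleting the edges of any one color leaves $H$ connected, that is, if
and only if the coloring of $H$ is perfect. The result follows from
Theorem~\ref{thm:planar}.
\end{proof}

\section{Conclusions}

We have determined the complexity of deciding if a graph has a perfect
one-factorization and of counting such factorizations. Both problems
are hard already for cubic graphs, even if these are (i)~bipartite or
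(ii)~planar. Consequently, unless $\np = \mathrm{coNP}$, Kotzig graphs
cannot be characterized by obstructions that are verifiable in
polynomial time, such as parity conditions or small cuts. Our proofs do
not cover $r$-regular graphs for any fixed $r \geq 4$. In a perfect
one-factorization every cut meets at least $r-1$ factors, so for such
$r$ there is no gadget with an even number of vertices and only four
outer edges. Finding the complexity for these degrees is a natural next
step.

\end{document}
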